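\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\chain}{\rightsquigarrow}

\begin{document}
\title[Fully invariant indecomposable continua]
{Fully invariant indecomposable continua with applications to Julia sets of branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuum $X$ is \textbf{fully invariant} under $f$ if $f^{-1}(X)=X$. Iglesias, Portela, Rovella and Xavier asked whether an indecomposable continuum can be fully invariant under a branched covering of the plane, or under a Thurston map equivalent to a rational map, and whether a pseudo-circle can be fully invariant under a branched covering of the plane. We answer all three questions.

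The first two answers are positive in every degree $d\ge2$. Even a complex polynomial can have a fully invariant indecomposable continuum, and the Julia set of a branched covering of the plane can be indecomposable. The third answer is negative: the finest finitely Suslinian model of a fully invariant \textbf{cofrontier} is always a circle.
\end{abstract}

\maketitle

\section{Introduction}

A \textbf{continuum} is a compact connected metric space. A non-degenerate continuum is \textbf{indecomposable} if it is not the union of two proper subcontinua; equivalently, all its proper subcontinua are nowhere dense in it. A map between continua is \textbf{monotone} if it is onto and has connected fibers. A plane continuum is \textbf{unshielded} if it is the boundary of its unbounded complementary domain. A \textbf{cofrontier} is a continuum in the sphere which has exactly two complementary domains and is the boundary of both. Bing's pseudo-circle \cite{bin51} is an indecomposable cofrontier.

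By a \textbf{branched covering of the plane} we mean a branched covering $f$ of the sphere with $f^{-1}(\infty)=\{\infty\}$. If $\infty$ is attracting, the \textbf{Julia set} of $f$ is the boundary of the set of points with bounded orbits. A \textbf{Thurston map} is an orientation preserving branched covering of the sphere, of degree at least two, whose critical points have finite orbits. A set $X$ is \textbf{fully invariant} if $f^{-1}(X)=X$.

A continuum is \textbf{finitely Suslinian} if the diameters of any sequence of its pairwise disjoint subcontinua tend to zero. A Hausdorff limit of pairwise disjoint subcontinua is a \textbf{limit continuum}. Blokh, Curry and Oversteegen discovered that collapsing limit continua gives the best simple model of an unshielded continuum, and that this model is compatible with branched coverings.

\begin{thm}[\cite{bco13}]\label{thm:bco}
Let $X$ be an unshielded continuum. Let $m_X:X\to X_{FS}$ be the quotient map of the finest closed equivalence relation for which every limit continuum lies in one class. Then $m_X$ is monotone, $X_{FS}$ is finitely Suslinian and locally connected, and every monotone map of $X$ onto a finitely Suslinian continuum factors through $m_X$.

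The map $m_X$ extends to a monotone map $M_X:\C\to\C$ whose non-degenerate fibers are fibers of $m_X$ with their bounded complementary domains filled in. If $X$ is fully invariant under a branched covering $f$ of the plane, then $M_X$ semiconjugates $f$ to a branched covering.
\end{thm}

The continuum $X_{FS}$ is the \textbf{finest model} of $X$. If $X$ is indecomposable, then $X_{FS}$ is a point, because non-degenerate monotone images of $X$ are indecomposable. It is a well-known open problem whether the Julia set of a polynomial or of a rational map can be indecomposable; see Mayer and Rogers \cite{mr93} and Childers, Mayer and Rogers \cite{cmr06}.

Iglesias, Portela, Rovella and Xavier looked for purely topological obstructions. In \cite{iprx23} they constructed a Thurston map with a fully invariant indecomposable continuum. That map comes from an Anosov endomorphism of the torus, and it is neither a map of the plane nor Thurston equivalent to a rational map. In \cite{iprx26} they showed that the Knaster continuum is never fully invariant, and they left three questions open (in the Introduction and in the section of examples; all degrees satisfy $|d|\ge2$).

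\begin{enumerate}
\item[(Q1)] Is there a branched covering of the plane with a fully invariant indecomposable continuum?
\item[(Q2)] Is there a Thurston map, Thurston equivalent to a rational map, with a fully invariant indecomposable continuum?
\item[(Q3)] Is there a branched covering of the plane with a fully invariant pseudo-circle?
\end{enumerate}

The last question is natural because the pseudo-circle, as an abstract space, does cover itself \cite{hea93}. Our first theorem answers (Q3) in the negative, for all cofrontiers at once.

\begin{thm}\label{thm:cofr}
Let $X\subset\C$ be a cofrontier which is fully invariant under a branched covering of the sphere of degree $d$, $|d|\ge2$. Then $X$ admits a monotone map onto a circle, and $X_{FS}$ is a simple closed curve.
\end{thm}

The next two theorems answer (Q1) and (Q2) in the affirmative.

\begin{thm}\label{thm:julia}
Let $d\ge2$.
\begin{enumerate}
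\item For all small $c>0$ the polynomial $z^d+c$ has a fully invariant indecomposable continuum.
\item There is a branched covering $f$ of the plane, of degree $d$, for which $\infty$ is attracting and the set of points with bounded orbits is an indecomposable continuum. This continuum is the Julia set of $f$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:thurston}
For every $d\ge2$ there is a Thurston map which is Thurston equivalent to $z^d$, equals $z^d$ near $\infty$, and has a fully invariant unshielded indecomposable continuum.
\end{thm}

These results do not settle the problem for rational Julia sets. The continuum in Theorem~\ref{thm:julia}(1) is strictly larger than the Julia set, and the map in Theorem~\ref{thm:julia}(2) is not holomorphic. What the latter shows is that being the boundary of the basin of infinity of a branched covering is no obstruction. In Theorem~\ref{thm:thurston} we do not claim that the continuum is the whole Julia set.

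Our approach resembles that of \cite{bco13} in studying an invariant continuum through limits of families of continua, and in using the observation that in the plane disjoint continua with common ends are ordered. For a fully invariant cofrontier, the deck transformations of the iterates produce such families. Their order prevents large folds, and this confines all limit continua to the fibers of a map onto a circle. For the examples we make disjoint pieces of $X$ converge to all of $X$ without destroying full invariance.

Several tools are borrowed. The angle function of Lemma~\ref{lem:angle} is classical; for annulus coverings see \cite{iprx16}. Lemma~\ref{lem:move} is a version of a lemma of Nitecki and Shub \cite{ns75}, and Lemma~\ref{lem:crit} is a variant of criteria from \cite{cmr06,cmt08}. In the proof of Theorem~\ref{thm:julia} we lift homeomorphisms from the space of grand orbits, as in \cite{ms98}, and compose them in the manner of Anosov and Katok \cite{ak70} and Handel \cite{han82}.

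\section{Topological Lemmas}

We use three known facts.

\begin{enumerate}
\item[(F1)] Let $W$ be a simply connected plane domain. If a closed subset of $W$ separates two points in $W$, then one of its components does. If neither of two disjoint closed subsets separates the two points, then their union does not \cite[Chapter II]{wil49}.
\item[(F2)] Let $f$ be a branched covering of the sphere of degree $d$, and let $W$ be a fully invariant simply connected domain with non-degenerate boundary. Then $f|_W$ extends continuously to the circle of prime ends, and on that circle it is a covering of degree $d$ \cite[Theorem 1]{iprx20}.
\item[(F3)] Under a conformal map of a simply connected domain of the sphere onto a round disk, arcs of small diameter have images of small diameter, and arcs landing on the boundary have images landing on the circle \cite[Chapter 2]{pom92}.
\end{enumerate}

Let $S=\R\times[0,1]$. We write $x$ for the first coordinate and $T$ for the translation $(x,y)\mapsto(x+1,y)$.

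\begin{lem}\label{lem:angle}
Let $F$ be a continuous self-map of $S$, or of $\R\times[0,\infty)$, with $F\circ T=T^d\circ F$, where $d\ge2$. Suppose that $x\circ F-dx$ is bounded (on $S$ this is automatic). Then the \textbf{angle function} $h=\lim d^{-n}\,x\circ F^n$ is continuous, $h-x$ is bounded, and
\[h\circ T=h+1,\qquad h\circ F=d\,h .\]
If $F$ maps $\R\times\{0\}$ increasingly into itself, then $h$ is non-decreasing on this line.
\end{lem}

\begin{proof}
Consecutive terms of the sequence differ by at most $d^{-n-1}\sup|x\circ F-dx|$. So the convergence is uniform, and all the claims follow by passing to the limit.
\end{proof}

We need a name for paths which cross a range of values of $h$ without large folds.

\begin{defn}[Passages]
Let $h:S\to\R$ be continuous with $h\circ T=h+1$, and let $a<b$ and $\e>0$. A path $P:\R\to S$ is an \textbf{$(a,b,\e)$-passage} if $h(P(t))\to\pm\infty$ as $t\to\pm\infty$, and there is a compact interval $I$ such that $h\circ P\in[a-\e,b+\e]$ on $I$ and $h\circ P\notin[a,b]$ off $I$. The continuum $P(I)$ is the \textbf{middle} of the passage.
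\end{defn}

The next lemma is the main geometric step. A channel with a dense set of translational symmetries cannot have a fold, since otherwise one compact path would have to follow arbitrarily many copies of that fold.

\begin{lem}\label{lem:walls}
Let $h$ be as above. Let $\Gamma\ni T$ be an abelian group of homeomorphisms of $S$ such that $h\circ\gamma-h$ is constant for each $\gamma\in\Gamma$, and these constants are dense in $\R$. Let $\A\supset\R\times\{1\}$ and $\B\supset\R\times\{0\}$ be disjoint, closed, connected, $\Gamma$-invariant sets. Then for all $a<b$ and $\e>0$ there is an $(a,b,\e)$-passage in $S\sm(\A\cup\B)$.
\end{lem}

\begin{proof}
The projections of $\A$ and $\B$ to the annulus $S/T$ are separated by an essential simple closed curve. It lifts to a line $C:\R\to S$ with $C(t+1)=T(C(t))$. Let $W$ be the component of $S\sm(\A\cup\B)$ containing $C$. It is a simply connected domain.

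If $\gamma\in\Gamma$, then $\gamma(C)$ is also a $T$-invariant line separating $\A$ from $\B$. Either it meets $C$, or together with $C$ it bounds a strip disjoint from $\A\cup\B$. Hence $\gamma(W)=W$. Moreover, translating by powers of $T$, we find paths in $W$ joining $C$ to $\gamma(C)$ arbitrarily far to the left and to the right.

Call a connected, relatively closed set $Q\subset W$ a \textbf{wall of level $m$} if $h=m$ on $Q$ and $Q$ separates the left tail of $C$ from the right tail in $W$. For disjoint walls, write $Q<Q'$ if $Q$ lies in the component of $W\sm Q'$ containing the left tail. By the previous paragraph, $\Gamma$ permutes the walls and preserves this relation.

If $C$ meets $Q$ before it meets $Q'$, then $Q<Q'$. We cannot have both $Q<Q'$ and $Q'<Q$, because the wall which $C$ meets last lies on the right side of the other one. Thus $Q<Q'$ if and only if the first visit of $C$ to $Q$ precedes its first visit to $Q'$.

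\smallskip
\noindent\textbf{Claim.} \emph{If $Q<Q'$ have levels $m$ and $m'$, then $m\le m'$.}

Let $c$ be the supremum of $m-m'$ over all such pairs. It is finite because $h(C(t))-t$ is bounded. Suppose that $c>0$. Take $\gamma\in\Gamma$ with $h\circ\gamma=h+q$ and $0<q<c/2$. Choose $Q<Q'$ with $m-m'>c-q$. Applying a power of $T$, we may assume that $m\in[0,1]$.

The level of $\gamma(Q)$ exceeds that of $Q'$ by more than $c$. So $\gamma(Q)<Q'$ is impossible, and
\[Q<Q'<\gamma(Q)<\gamma(Q')<\gamma^2(Q)<\gamma^2(Q')<\dots\]
Consider the first visits of $C$ to $\gamma^j(Q)$ and $\gamma^j(Q')$ for $0\le j\le 1/q$. They bound at least $1/q$ disjoint intervals, over each of which $h\circ C$ drops by more than $c/2$. The endpoints of these intervals lie in the compact set $(h\circ C)^{-1}([-c,2])$. For small $q$ this contradicts the uniform continuity of $h\circ C$, and the claim is proved.

\smallskip
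Let $L_m$ be the component of $W\cap\{h<m\}$ containing the left tail of $C$. Let $R_m$ be the component of $W\cap\{h>m\}$ containing the right tail. We show that $L_m\cap R_{m'}\ne\emptyset$ whenever $m'<m$.

Suppose not. By (F1), the boundary of $L_m$ in $W$ contains a wall $Q$ of level $m$, and the boundary of $R_{m'}$ contains a wall $Q'$ of level $m'$. The connected set $L_m\cup Q$ misses $Q'$. So $Q<Q'$, contrary to the claim.

Now choose $p\in L_a\cap R_{a-\e}$ and $p'\in L_{b+\e}\cap R_b$. Both points lie in $L_{b+\e}$ and in $R_{a-\e}$. Hence neither $\{h\ge b+\e\}$ nor $\{h\le a-\e\}$ separates them in $W$. By (F1) they are joined by a path in $W\cap\{a-\e<h<b+\e\}$. Prolong this path through $L_a$ to the left tail and through $R_b$ to the right tail. The result is the required passage.
\end{proof}

The remaining two lemmas are needed for Theorem~\ref{thm:thurston}.

\begin{lem}\label{lem:move}
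Let $E\subset\C$ be a countable compact set. Let $y_1,\dots,y_k$ be distinct points of $\C\sm E$, and let $y'_1,\dots,y'_k$ be distinct points of $\C\sm E$ with $|y_i-y'_i|<\delta$. Then there is a homeomorphism $u$ of $\C$ such that $u(y_i)=y'_i$ for all $i$, $u$ fixes $E$ pointwise, $u$ moves every point by less than $\delta$, and $u$ is supported in the $\delta$-neighborhood of $\{y_1,\dots,y_k\}$.
\end{lem}

\begin{proof}
Join $y_i$ to $y'_i$ by smooth paths $y_i(t)$, $0\le t\le1$, of speed less than $\delta$. By general position we may assume that the paths avoid $E$ and that $y_i(t)\ne y_j(t)$ for $i\ne j$. Extend the velocities to a time-dependent vector field of norm less than $\delta$, supported near the paths. Let $u$ be its time-one map.
\end{proof}

\begin{lem}\label{lem:crit}
Let $X$ be a non-degenerate unshielded continuum with unbounded complementary domain $W$, and let $\ph:W\to\{|\zeta|>1\}$ be a conformal isomorphism with $\ph(\infty)=\infty$. Let $\theta:\{|\zeta|\ge1\}\to\R/\Z$ be continuous, and monotone of degree one on the unit circle. Suppose that for every open arc $I\subset\R/\Z$ the closure of $\{z\in W:\theta(\ph(z))\in I\}$ contains $X$. Then $X$ is indecomposable.
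\end{lem}

\begin{proof}
Suppose that a proper subcontinuum $Y$ contains a neighborhood in $X$ of a point $p$. Take two arcs of $\R/\Z$ with disjoint closures. For each of them choose a point of $W$ very close to $p$ at which $\theta\circ\ph$ lies in that arc, and join it by a segment to a nearest point of $X$. The two segments end in $Y$. By (F3) their images end at points $\zeta_1,\zeta_2$ of the unit circle with $\theta(\zeta_1)\ne\theta(\zeta_2)$.

Connect the ends of these segments by a crosscut $Q$ of $W$ whose image ends at $\zeta_1$ and $\zeta_2$. Since both ends of $Q$ lie in the continuum $Y$, the two components $W_1,W_2$ of $W\sm Q$ lie in different components of $\C\sm(Q\cup Y)$.

By monotonicity, each of the two open arcs of the circle between $\zeta_1$ and $\zeta_2$ contains all points of the circle which $\theta$ maps into some non-degenerate closed arc. By the hypothesis, $X\subset\ol{W_1}\cap\ol{W_2}$. But a point of $X\sm Y$ has a disk neighborhood which misses $Q\cup Y$, and this disk cannot meet both $W_1$ and $W_2$.
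\end{proof}

\section{The Finest Model of a Cofrontier and Invariant Continua with a Degenerate Model}

\subsection{The finest model of a fully invariant cofrontier}

\begin{proof}[Proof of Theorem~\ref{thm:cofr}]
Let $f$ be the branched covering, and let $U$ and $V$ be the complementary domains of $X$. After replacing $f$ by $f^2$, we may assume that $d\ge2$ and that $U$ and $V$ are fully invariant. By the Riemann--Hurwitz formula each of them contains $d-1$ critical points, counted with multiplicity. So $X$ contains none.

Remove from the sphere two open Jordan disks, with closures in $U$ and in $V$, which contain all critical values. This leaves a closed annulus $A'$. Its preimage $A$ is again a closed annulus, because each component of $A$ meets the connected set $f^{-1}(X)=X$. Compose $f$ with a homeomorphism $A'\to A$ which is the identity near $X$. We obtain a covering $g:A\to A$ of degree $d$ under which $X$, $U\cap A$ and $V\cap A$ are fully invariant.

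Identify the universal cover of $A$ with $S$. Denote the lifts of these three sets by $\widetilde X,\widetilde U,\widetilde V$, with $\widetilde U$ containing the top line. A lift $F$ of $g$ is a homeomorphism of $S$ with $F\circ T=T^d\circ F$. Let $h$ be its angle function. The maps
\[T^{k/d^n}=F^{-n}\circ T^k\circ F^n\qquad(k\in\Z,\ n\ge0)\]
form an abelian group $\Gamma$. They preserve $\widetilde X,\widetilde U,\widetilde V$ and both boundary lines, and $h\circ T^q=h+q$.

There is a second angle function. Add the circle of prime ends to $U\cap A$. The universal cover of the resulting compact annulus is a strip $\widehat S\supset\widetilde U$. By (F2) and Lemma~\ref{lem:angle}, $F|_{\widetilde U}$ has an angle function $h_U:\widehat S\to\R$ which is non-decreasing on the line of prime ends. The function $\delta=h-h_U$ on $\widetilde U$ is continuous and satisfies
\[\delta\circ F=d\,\delta,\qquad \delta\circ T^q=\delta .\]

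A \textbf{collar} is the lift of a compact annulus in $A\sm X$ which contains a boundary circle of $A$. Let $A_0\subset\widetilde U$ and $B_0\subset\widetilde V$ be collars. We claim that \emph{for all $a<b$ and $\e>0$ there is an $(a,b,\e)$-passage which avoids $A_0\cup B_0$.} Let $\A$ and $\B$ be the closures of $\bigcup_qT^q(A_0)$ and $\bigcup_qT^q(B_0)$. These sets are connected and $\Gamma$-invariant.

\smallskip
\noindent\textbf{Case 1.} \emph{The sets $\A$ and $\B$ are disjoint.}

Then the claim follows from Lemma~\ref{lem:walls}.

\smallskip
\noindent\textbf{Case 2.} \emph{There is a point $z\in\A\cap\B$.}

Then $z\in\widetilde X$. We show that $\delta\equiv0$. Put $M=\max_{A_0}|\delta|$, so that $|\delta|\le M$ on $\A\cap\widetilde U$.

By compactness there is $R$ such that each point of $A_0$ is joined to the top line by a path in $A_0$ on which $h$ and $h_U$ oscillate by at most $R$. The same is then true in every $T^q(A_0)$. Let $\pi_k$ be such paths, ending at points $z_k\to z$. Choose similar paths, with bounded oscillation of $h$, from the bottom line through the sets $T^q(B_0)$. Hausdorff limits of the two sequences of paths form a continuum $\Lambda\subset\A\cup\B$ joining the boundary lines of $S$.

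Let $\beta$ be a compact path in $\widetilde U$ on which $|\delta|>M$. It misses $\A\cup\B$, and hence every $T^j(\Lambda)$. Therefore the oscillation of $h$ on $\beta$ is bounded by a constant independent of $\beta$.

The same holds for $h_U$. Indeed, in $\widehat S$ the points $z_k$ approach the line of prime ends. Prolong $\pi_k$ by a vertical segment to that line. The prolonged paths join the boundary lines of $\widehat S$ and have uniformly bounded width. For large $k$, the prolonged path and all its integer translates miss $\beta$.

Thus $\delta$ has uniformly bounded oscillation on all paths on which $|\delta|>M$. If $\beta$ is any compact path on which $\delta\ne0$, this applies to $F^n(\beta)$ for all large $n$. Since $\delta\circ F^n=d^n\delta$, the function $\delta$ is constant on $\beta$. So each non-zero level set of $\delta$ is open and closed in the connected set $\widetilde U$. As $\delta\circ F=d\,\delta$, it follows that $\delta\equiv0$.

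Now take a horizontal line of $\widehat S$ close to the line of prime ends. It avoids $A_0\cup B_0$, and on it $h=h_U$ is within $\e/2$ of a non-decreasing function. It is an $(a,b,\e)$-passage, whose middle runs from the first point where $h=a$ to the last point where $h=b$. This proves the claim.

\smallskip
Fix $t\in\R$. We show that the compact set $X_t=\widetilde X\cap h^{-1}(t)$ is connected. Given $n$, cover $X_t$ by finitely many open disks of diameter less than $1/n$, centered in $X_t$, on which $|h-t|<1/n$. Each disk $\Delta$ meets both $\widetilde U$ and $\widetilde V$. So there is a path from the top line to the bottom line whose part outside $\Delta$ is a compact subset of $\widetilde U\cup\widetilde V$.

Choose collars which contain all these compact sets, as well as all points at distance at least $1/n$ from $\widetilde X$. A $(t-\frac1n,t+\frac1n,\frac1n)$-passage avoiding the collars crosses each of the chosen paths. Hence its middle $M_n$ meets each of the disks. Also, $M_n$ lies within $1/n$ of $\widetilde X$, and $|h-t|\le2/n$ on $M_n$.

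Any Hausdorff limit of the continua $M_n$ therefore equals $X_t$. So $X_t$ is a non-empty continuum, and $h$ induces a monotone map of $X$ onto $\R/\Z$.

By Theorem~\ref{thm:bco} this map factors through $m_X$. Hence the fibers of $m_X$ are proper subcontinua of $X$. A proper subcontinuum of a cofrontier does not separate the plane, so $M_X$ is one-to-one off $X$. Thus $X_{FS}=M_X(X)$ is a locally connected cofrontier, that is, a simple closed curve.
\end{proof}

\subsection{Polynomials and Julia sets}

We treat two maps $g$ together. Each comes with a simply connected domain $D$, an attracting fixed point $\al$ and a point $v\in D$.

\begin{enumerate}
\item[(I)] $g(z)=z^d+c$ with $c>0$ small. Here $\al$ is the finite attracting fixed point, $D$ is its basin, and $v=c$.
\item[(II)] $g(z)=\bigl(\frac{z+a}{1+az}\bigr)^d$ with $\frac{d-1}{d+1}<a<1$. Here $\al=1$, $D$ is the unit disk, and $v=0$.
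\end{enumerate}

In both cases $D$ is fully invariant and $v$ is the only critical value of $g|_D$. All points of $D$ converge to $\al$, the segment $[v,\al)$ maps into itself, and $\mu=g'(\al)\in(0,1)$. In case (II) both critical points converge to $\al$, so the Fatou set is the basin of $\al$.

Let $\Phi$ be the Koenigs function on the basin of $\al$ \cite[\S8]{mil06}. Thus $\Phi\circ g=\mu\Phi$, and we normalize $\Phi$ to be positive on $[v,\al)$. It maps a neighborhood $\Delta$ of $\al$ conformally onto a disk $\{|w|<\rho\}$. In case (II), by symmetry, $\Phi$ maps $D$ into the right half-plane and the Fatou points of the unit circle into the imaginary axis. For $0<t<\pi/2$ put
\[\Omega_t=\{z\in D:\ \Phi(z)\ne0,\ |\arg\Phi(z)|<t\},\qquad K_t=\ol{\Omega_t}.\]

The set $\Omega_t$ is the increasing union of the iterated preimages of $(\Omega_t\cap\Delta)\cup[v,\al)$. The preimage of a path connected subset of $D$ containing $v$ is path connected. So $\Omega_t$ is connected, and $K_t$ is a fully invariant continuum. It contains $\al$ and the Julia set $J_g$.

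Let $\G_t$ be the group of homeomorphisms of the sphere which commute with $g$ and are the identity off $\Omega_t$. Put $\Lambda=\{\mu^j\Phi(v):j\in\Z\}$. Call a tuple of points of $\Omega_t$ \textbf{admissible} if their $\Phi$-images avoid $\Lambda$ and no two of these images differ by a factor $\mu^j$, $j\in\Z$.

\begin{lem}\label{lem:trans}
For every $k$, the group $\G_t$ acts transitively on admissible $k$-tuples.
\end{lem}

\begin{proof}
Let $\beta$ be a closed round disk in the sector $\{|\arg w|<t\}$ which avoids $\Lambda$ and is so small that the disks $\mu^j\beta$ are pairwise disjoint. On $g^{-n}(\Delta)$ we have $\Phi=\mu^{-n}\Phi\circ g^n$. Hence $\Phi$ maps each component of $D\cap\Phi^{-1}(\mu^j\beta)$ homeomorphically onto $\mu^j\beta$. The same is true for a slightly larger disk.

By the Schwarz lemma, these components have uniformly bounded hyperbolic diameters in $D$. Inside $D$ they accumulate only at zeros of $\Phi$, where they shrink to points. So their Euclidean diameters tend to zero.

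Let $u$ be a homeomorphism of $\beta$ which is the identity on $\partial\beta$. Extend it to all the disks $\mu^j\beta$ by $u(\mu^jw)=\mu^ju(w)$, lift it to all the components, and extend the result by the identity. This gives an element of $\G_t$. Such elements move one point of an admissible tuple freely in a small neighborhood and fix the other points.

Thus the orbits of $\G_t$ on admissible tuples are open. The set of admissible tuples is connected, being the complement of a proper analytic subset of $\Omega_t^k$. Hence there is only one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:julia}]
For $0<s<\rho$ put
\[\sigma_t(s)=\{z\in\Delta:\ |\Phi(z)|=s,\ |\arg\Phi(z)|\le t\}.\]
The set $K_t\cap\Delta$ is a sector with vertex $\al$. So the arc $\sigma_t(s)$ separates $K_t\cap\Delta\cap\{|\Phi|<s\}$ from the rest of $K_t$.

We construct numbers $t_n$ and homeomorphisms $\Psi_n$ commuting with $g$, and we put $X_n=\Psi_n(K_{t_n})$. Start with $t_1=\pi/4$ and $\Psi_1=\mathrm{id}$.

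Given $t_n$ and $\Psi_n$, choose an admissible $3k$-tuple in $\Omega_{t_n}$ such that $\Psi_n$ maps each of its three consecutive blocks of length $k$ onto a set $1/n$-dense in $X_n$. Choose $0<s_1<\dots<s_{3k}<\rho$ so that the points of $\Delta$ where $\Phi=s_i$ also form an admissible tuple. By Lemma~\ref{lem:trans}, some $H\in\G_{t_n}$ takes the second tuple to the first. Put $\Psi_{n+1}=\Psi_n\circ H$. Then take $t_{n+1}<t_n/2$ so small that all the arcs
\[\Sigma_i=\Psi_{n+1}(\sigma_{t_{n+1}}(s_i)),\qquad 1\le i\le 3k,\]
have diameter less than $1/n$.

Since $H$ preserves $K_{t_n}$, we have $X_{n+1}\subset X_n$. So $X=\bigcap X_n$ is a fully invariant continuum containing $\al$ and $J_g$.

Let $Y$ be a subcontinuum of $X$ with non-empty interior in $X$. At each stage, every arc $\Sigma_i$ separates $\al$ from $J_g$ in $X_{n+1}$, and therefore meets $X$. Hence for large $n$ the continuum $Y$ meets an arc $\Sigma_i$ of the first block and an arc of the third block. Then it meets all the arcs of the second block, so it is $2/n$-dense in $X$. Thus $Y=X$, and $X$ is indecomposable. In case (I) this proves part (1).

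\smallskip
For part (2), take case (II) and redefine $g$ outside the unit disk by
\[g(r\zeta)=r^2g(\zeta)\qquad(r\ge1,\ |\zeta|=1).\]
Now $g$ is a branched covering of the plane of degree $d$. It still commutes with all $\Psi_n$, and $X$ is still fully invariant. We will compose $g$ with a homeomorphism which fixes $X$ and makes all other points escape.

Put $K_0=\bigcap_tK_t$. Since $\Psi_{n+1}=\Psi_n$ off $\Omega_{t_n}$, there is a homeomorphism $\Psi:\C\sm K_0\to\C\sm X$ which equals $\Psi_n$ off $K_{t_n}$ for every $n$. It commutes with $g$.

Define a chart $w$ near $\al$ by $w=\Phi$ in $\ol D$ and by $w(r\zeta)=\Phi(\zeta)-(r-1)$ for $r\ge1$, $|\zeta|=1$. Let $\{|w|\le\rho'\}$ be a closed disk in this chart. In it, $K_0$ is the segment $\{w\ge0\}$.

Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\rho'/2]$ and to $0$ on $[\rho',\infty)$. Let $\eta:[0,\pi]\to[0,\infty)$ have Lipschitz constant less than $1$ and vanish exactly at $0$ and $\pi$. Define a homeomorphism $p_0$ of the plane in the chart by
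\[se^{\pm i\phi}\longmapsto se^{\pm i(\phi+\chi(s)\eta(\phi))}\qquad(0\le\phi\le\pi),\]
and by the identity elsewhere. We choose $\eta$ so small on each interval $[t_{n+1},t_n]$ that
\[|\Psi_{n+1}(p_0(z))-\Psi_{n+1}(z)|<1/n\quad\text{whenever } t_{n+1}<\phi(z)\le t_n .\]

Let $p=\Psi\circ p_0\circ\Psi^{-1}$ off $X$, and let $p$ be the identity on $X$. For each $n$, the points which $p$ moves by at least $1/n$ lie in the $\Psi$-image of a compact subset of $\{\phi\ge t_n\}\sm\{\al\}$. This image is a compact set disjoint from $X$. So $p$ is continuous. Being a bijection with compact support, it is a homeomorphism.

Put $f=p\circ g$. Then $X$ is fully invariant under $f$. On $\C\sm X$, the map $f$ is conjugate by $\Psi$ to $f_0=p_0\circ g$ on $\C\sm K_0$, and $\Psi$ is the identity outside the unit disk.

Outside the unit disk $p_0$ does not decrease $|z|$. So all points with $|z|>1$ escape to $\infty$. Let $z\in\ol D\sm K_0$. Then $z$ is in the basin of $\al$ for $g$, with $\Phi(z)\ne0$ and $\arg\Phi(z)\ne0$. As long as the $f_0$-orbit of $z$ stays in $\ol D$, it converges to $\al$ and $|\arg\Phi|$ does not decrease. Once $|w|\le\rho'/2$, this angle grows at each step by an amount bounded away from zero. So the orbit leaves $\ol D$ and escapes.

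Hence $X$ is the set of points with bounded orbits. An indecomposable plane continuum has empty interior, so $X$ is the Julia set of $f$.
\end{proof}

\subsection{Thurston maps}

In the previous examples the critical orbit is infinite. We now use a fixed critical point instead. An orbit which passes close to it can be given any external angle by a small perturbation.

\begin{proof}[Proof of Theorem~\ref{thm:thurston}]
Let $\Hh$ be the set of maps $f(z)=u(z^d)$, where $u$ is a homeomorphism of $\C$ which fixes $0$ and is the identity on $\{|z|\ge2\}$. With the topology of uniform convergence, $\Hh$ is completely metrizable. Each $f\in\Hh$ equals $z^d$ for $|z|\ge\sqrt2$. Its critical points $0$ and $\infty$ are fixed, and by the Alexander trick it is Thurston equivalent to $z^d$.

Let $U_f$ be the set of points escaping to $\infty$; it is open and connected. Cover $\C\sm\{0\}$ by $(x,s)\mapsto e^{s+2\pi ix}$, and let $F$ be the lift of $f$ which equals $(dx,ds)$ for large $s$. For $z\in U_f$ with a lift $\tilde z$, the number $d^{-n}x(F^n(\tilde z))$ does not depend on $n$ when $n$ is large. Modulo $1$ it defines the \textbf{external angle} $\theta_f(z)$, which is continuous in $(f,z)$.

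A \textbf{$\delta$-chain} is a finite sequence $z_0,\dots,z_n$, $n\ge1$, with $|f(z_i)-z_{i+1}|<\delta$. Write $y\chain z$ if for every $\delta>0$ there is a $\delta$-chain from $y$ to $z$. For $\delta<1/4$, a $\delta$-chain which ends in $\{|z|<7/4\}$ lies entirely in this disk. Put
\[\F=\{f\in\Hh:\ 1\chain0\ \text{ and }\ 0\chain3/2\},\qquad Z_f=\{z:\ z\chain0\}.\]
The set $\F$ is closed in $\Hh$. It is non-empty, since it contains the map which equals $re^{i\phi}\mapsto re^{id\phi}$ in the unit disk and $z^d$ outside it.

For $f\in\F$, the set $Z_f$ is a fully invariant continuum containing $0$ and $1$. To see this, let $Z_f^\delta$ be the set of starting points of $\delta$-chains ending at $0$. It is the union of the sets $Y_n$, where $Y_0=\{0\}$ and $Y_{n+1}$ is the preimage of the open $\delta$-neighborhood of $Y_n$. Each $Y_n$ contains $0$ and is connected, because $f^{-1}(0)=\{0\}$. The closure of $Z_f^\delta$ lies in $Z_f^{2\delta}$. So $Z_f$ is a nested intersection of continua.

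Clearly $f^{-1}(Z_f)\subset Z_f$. Also $f(Z_f)\subset Z_f$, by the uniform continuity of $f$ on bounded sets. Note that $Z_{f'}\subset Z_f^{2\delta}$ if $\sup|f'-f|<\delta$. Hence $Z_f$ depends upper semi-continuously on $f$.

Let $O$ be a round open disk, $2O$ the concentric disk of twice the radius, and $I\subset\R/\Z$ an open arc. Let $\F(O,I)$ consist of those $f\in\F$ for which either $\ol O\cap Z_f=\emptyset$, or some $z\in 2O\cap U_f$ has $\theta_f(z)\in I$. This set is open in $\F$.

\smallskip
\noindent\textbf{Claim.} \emph{The set $\F(O,I)$ is dense in $\F$.}

Let $f(z)=u(z^d)$ belong to $\F$, let $z\in\ol O\cap Z_f$, and let $\delta>0$ be small. We perturb $f$ three times.

First we put $f$ into a standard form near $0$. Let $\kappa$ be a positive continuous function on $\R/\Z$ with $\kappa(0)=2$ and $\kappa(\pm\frac1{d+1})=\frac12$. By the Schoenflies theorem we can change $u$ in a small disk about $0$ so that, near $0$, it becomes $re^{2\pi ix}\mapsto\kappa(x)r^{1/d}e^{2\pi ix}$. This gives $f_1\in\Hh$ with $\sup|f_1-f|<\delta$.

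Near $0$, the map $f_1$ doubles the modulus on the positive axis. It halves the modulus on the two rays $x=\pm\frac1{d+1}$, which it interchanges. Choose a forward orbit $a_0,a_1,\dots$ on these two rays and a backward orbit $b_0,b_{-1},\dots$ on the positive axis, both tending to $0$. We take $|a_0|$ and $2b_0$ smaller than $\min(\delta,|f_1(1)|)$. Put
\[E=\{0\}\cup\{a_j:j\ge1\}\cup\{b_j:j\le0\}.\]

Next we turn three chains into orbits. Fix $N$ so large that $d^{-N}$ is less than the length of $I$ and some $\delta$-chain for $f$ goes from $z$ to $0$ in $N$ steps. (A chain can wait at $0$.) Since $f\in\F$, there are three $3\delta$-chains for $f_1$:
\begin{enumerate}
\item[(i)] from $1$ to $a_0$;
\item[(ii)] from $b_0$ to $3/2$;
\item[(iii)] from $z$ to $3/2$, passing through $0$ at time $N$.
\end{enumerate}
Keep the ends of (i) and (ii) in place, and move all the other points slightly into general position. We can arrange that the non-initial points of the chains are distinct and avoid $E$, and that the $f_1$-images of the non-terminal points are distinct and avoid $E$. Chain (iii) now starts at a point $z'\in2O$ and ends at a point of modulus greater than $\sqrt2$. We can also arrange that its $N$-th point $y$ satisfies $0<|y|<\delta$, and that no other point of $E$ or of the chains has modulus $|y|$.

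By Lemma~\ref{lem:move}, there is a homeomorphism $u_1$, fixing $E$ and moving points by less than $3\delta$, such that the three chains are orbit segments of $f_2=u_1\circ f_1\in\Hh$. Under $f_2$ the orbit of $1$ converges to $0$, the point $3/2$ has a backward orbit converging to $0$, and $z'$ escapes.

Finally we adjust the angle of $z'$. Let $\psi$ be a continuous function of the radius with $\psi(|y|)=1$. We take it supported in a thin annulus inside $\{0<|z|<\delta\}$ which contains no point of $E$ and no point of the chains except $y$. For $k\in\Z$ put
\[\tau_k(re^{2\pi ix})=re^{2\pi i(x+k\psi(r))},\qquad f_3=\tau_k\circ f_2 .\]
The orbits just described are also orbits of $f_3$. So $f_3\in\F$, and $\sup|f_3-f|<6\delta$ for every $k$. The lifted orbit of $z'$ is shifted by $k$ at time $N$, and it meets the annulus at no other time. Therefore
\[\theta_{f_3}(z')=\theta_{f_2}(z')+k\,d^{-N}.\]
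For a suitable $k$ this angle lies in $I$, which proves the claim.

\smallskip
By the Baire theorem, some $f\in\F$ lies in $\F(O,I)$ for all $O$ and $I$ from countable bases. Put $X=Z_f$. Then for every open arc $I$, each point of $X$ is a limit of escaping points with external angle in $I$.

Let $W$ be the unbounded component of $\C\sm X$. It is fully invariant and contains $U_f$. Hence $X=\partial W$, so $X$ is unshielded.

Let $\ph:W\to\{|\zeta|>1\}$ be a conformal isomorphism with $\ph(\infty)=\infty$. By (F2), $\ph\circ f\circ\ph^{-1}$ extends continuously to $\{|\zeta|\ge1\}$ and is a covering of degree $d$ on the unit circle. Near $\infty$, the arguments of $z$ and $\ph(z)$ differ by a bounded amount. So Lemma~\ref{lem:angle} applies to the lift of this map corresponding to $F$. It gives a continuous function $\theta:\{|\zeta|\ge1\}\to\R/\Z$ which is monotone of degree one on the circle and satisfies $\theta\circ\ph=\theta_f$ on $U_f$. By Lemma~\ref{lem:crit}, $X$ is indecomposable.
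\end{proof}

We end with two consequences. The first follows from Theorem~\ref{thm:cofr}, and the second from Theorems~\ref{thm:julia} and~\ref{thm:thurston}.

\begin{cor}
No indecomposable cofrontier, and in particular no pseudo-circle, is fully invariant under a branched covering of the sphere or of the plane of degree $d$ with $|d|\ge2$.
\end{cor}

\begin{cor}
For every $d\ge2$ there is a branched covering of the plane of degree $d$ whose Julia set is a non-degenerate continuum with a one-point finest model. There is also a Thurston map, equivalent to $z^d$, with a non-degenerate fully invariant unshielded continuum whose finest model is a point.
\end{cor}

\end{document}
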